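\documentclass[12pt,reqno,twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\title[Dynamical scaling for coagulation with choice]{Dynamical scaling for coagulation equations with choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dynamical scaling hypothesis is proved for coagulation equations in which the merging clusters are selected by comparing their sizes, including the maximal and minimal choice models of Ben-Naim and Krapivsky. All scaling profiles, their domains of attraction, and all eternal solutions are determined. When the smallest of $n\ge2$ candidates is chosen, the logarithm of the tail of the finite-mass profile is of order $-x\,n^{\log^* x}$.
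\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

In coagulation with choice, several clusters are drawn at random from a large population, and a comparison of their sizes decides which two of them merge. Rules of this kind are familiar from explosive percolation \cite{ADS09}, and were brought into coagulation kinetics by Ben-Naim and Krapivsky \cite{BNK16}.

To write the mean-field equation, let $N(t)$ be the concentration of clusters at time $t$ and $S(t,x)$ the fraction of them which are larger than $x$. Thus $S(t)$ lies in the set $\cS$ of non-increasing right-continuous functions from $(0,\infty)$ to $[0,1]$. For $S\in\cS$, the cluster of \textsl{rank} $u\in(0,1)$ has size $Q_S(u):=\sup\{x>0 : S(x)>u\}\in[0,\infty]$, with $\sup\emptyset=0$. Hence $Q_S(u)>x$ if and only if $u<S(x)$. A selection rule is described by the joint density $\kappa$ of the ranks $(U,V)$ of the merging clusters. Setting
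\begin{equation*}
X:=Q_S(U)\ ,\qquad Y:=Q_S(V)\ ,
\end{equation*}
the evolution is governed by $\dd N/\dd t=-N^2$ and
\begin{equation}
\partial_t (NS)(t,x)=N^2\left[\PP(X+Y>x)-\PP(X>x)-\PP(Y>x)\right]\ . \label{a1}
\end{equation}
The bracket counts one cluster created and two removed at each merger. For size distributions with a density, \eqref{a1} is Smoluchowski's coagulation equation with the solution-dependent kernel $2\kappa(S(t,x),S(t,y))$. In the time variable $\tau:=\log(1+N(0)t)$ it takes the autonomous form
\begin{equation}
\partial_\tau S=\cC(S)\ ,\qquad \cC(S)(x):=S(x)+\PP(X+Y>x)-\PP(X>x)-\PP(Y>x)\ . \label{a2}
\end{equation}

Our only assumption on the rule is the following:
\begin{equation}
\begin{gathered}
\kappa \text{ is a continuous symmetric probability density on } [0,1]^2\ ,\\
\kappa(u,v)>0 \;\text{ for }\; 0<u<v<1\ .
\end{gathered}\label{a3}
\end{equation}
It holds for every \textsl{comparison rule}, by which we mean that $r\ge2$ clusters are drawn and the $i$-th and $j$-th largest of them merge with a prescribed probability $p_{ij}$, $i<j$. Indeed, for $u<v$, $\kappa(u,v)$ is then a non-trivial non-negative combination of the polynomials $u^{i-1}(v-u)^{j-i-1}(1-v)^{r-j}$. The case $r=2$ is the constant kernel. In the \textsl{maximal} and \textsl{minimal choice} models of \cite{BNK16}, a random target merges with the largest, respectively the smallest, of $n\ge2$ random candidates. These are comparison rules with $r=n+1$, and
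\begin{equation}
\kappa(u,v)=\frac{\psi'(u)+\psi'(v)}{2}\ ,\qquad
\psi(s)=\begin{cases} 1-(1-s)^n & \text{(maximal choice),}\\ s^n & \text{(minimal choice).}\end{cases} \label{a4}
\end{equation}

Mergers conserve mass, so that the mean size $\int_0^\infty S(\tau,x)\dd x$, when finite, grows like $e^\tau$. The \textsl{dynamical scaling hypothesis} asserts that, on the scale of the mean size, the distribution forgets its initial state and approaches a universal profile. For the models \eqref{a4}, this scaling form was put forward in \cite{BNK16} on the basis of formal asymptotics and numerical computations. To our knowledge, neither the convergence nor the existence and uniqueness of a profile has been proved for any non-constant $\kappa$.

For $\kappa\equiv1$, the Laplace transform solves the equation, and Menon and Pego \cite{MePe04,MePe08} have developed a complete theory from it. There is one profile with finite mass and a one-parameter family of profiles with algebraic tails. Their domains of attraction are described by regular variation. The eternal solutions obey a L\'evy--Khintchine representation, as first found by Bertoin \cite{Bert02} for the additive kernel. A parallel theory exists for min-driven clustering, in which the smallest cluster of the whole population takes part in every merger, and it also rests on an explicit solution formula \cite{GaMi03,MNP10}. Beyond solvable models, uniqueness of the profile and convergence to it have been obtained for small perturbations of the constant kernel \cite{CaTh21,NTV16}. The rules \eqref{a4} are not small perturbations, and no solution formula is known for them.

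We show here that the theory of the constant kernel carries over to every rule satisfying \eqref{a3}. Our first result is the dynamical scaling hypothesis itself.

\begin{theorem}\label{thma1}
Assume \eqref{a3}. There is a unique $\Phi\in\cS$ with $\int_0^\infty\Phi\dd x=1$ such that $(\tau,x)\mapsto\Phi(e^{-\tau}x)$ solves \eqref{a2}. Let $S$ be a solution to \eqref{a2} with $\mu:=\int_0^\infty S(0,x)\dd x\in(0,\infty)$. Then
\begin{equation}
\lim_{\tau\to\infty}\int_0^\infty\left|S(\tau,\mu e^\tau x)-\Phi(x)\right|\dd x=0\ . \label{a5}
\end{equation}
If the initial size distribution has a finite second moment, the integral in \eqref{a5} is $O(e^{-\delta\tau})=O(t^{-\delta})$, where $\delta>0$ depends only on $\kappa$.
\end{theorem}

The integral in \eqref{a5} is the Wasserstein distance of order one between the two size distributions. For comparison rules, the same profile is the limit of the finite random system, see Corollary~\ref{cord3}. For some rules $\Phi(0+)<1$, which means that a positive fraction of the clusters is negligible in size compared with the mean. This does not happen for \eqref{a4}.

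The second result identifies all scaling limits, whether the mass is finite or not.

\begin{theorem}\label{thma2}
Assume \eqref{a3}. For each $\rho\in(0,1]$ there is $\Phi_\rho\in\cS$ such that $(\tau,x)\mapsto\Phi_\rho(e^{-\tau/\rho}x)$ solves \eqref{a2} and $\int_0^x\Phi_\rho\dd y\sim x^{1-\rho}$ as $x\to\infty$. In particular, $\Phi_1=\Phi$. Let $S$ be a non-zero solution to \eqref{a2} and put $I_0(x):=\int_0^xS(0,y)\dd y$.
\begin{itemize}
\item[(a)] Suppose that $I_0$ is regularly varying at infinity with index $1-\rho$, where $\rho\in(0,1]$. For large $\tau$, choose $s(\tau)$ such that $I_0(s(\tau))=e^{-\tau}s(\tau)$. Then $S(\tau,s(\tau)\,\cdot)\to\Phi_\rho$ in $L^1_{\mathrm{loc}}([0,\infty))$ as $\tau\to\infty$.
\item[(b)] Suppose that, for some positive function $s$, $S(\tau,s(\tau)\,\cdot)$ converges in $L^1_{\mathrm{loc}}([0,\infty))$ to a non-zero $S_\infty\in\cS$ with $S_\infty(\infty)=0$. Then there are $\rho\in(0,1]$ and $c>0$ such that $I_0$ is regularly varying with index $1-\rho$ and $S_\infty=\Phi_\rho(\cdot/c)$.
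\end{itemize}
\end{theorem}

Part (b) shows in particular that there are no other self-similar solutions vanishing at infinity. We deduce Theorem~\ref{thma2} from a classification of eternal solutions, Proposition~\ref{prope1}, whose parameter set does not depend on $\kappa$.

The shape of $\Phi$, in contrast, depends strongly on the rule. Let $\log^*x$ be the number of times the logarithm must be applied to $x$ to reach a value not exceeding one.

\begin{theorem}\label{thma3}
Let $n\ge2$ and let $\kappa$ be given by \eqref{a4}.
\begin{itemize}
\item[(a)] For maximal choice, there is $b\in[1/n,1]$ such that
\begin{equation*}
1-\Phi(x)\underset{x\to0}{\sim}\left[(n-1)\log(1/x)\right]^{-1/(n-1)}\ ,\qquad \Phi(x)\underset{x\to\infty}{\sim}\frac{e^{-bx}}{n}\ .
\end{equation*}
\item[(b)] For minimal choice, there are $c_0,c_1,c_2>0$ such that $1-\Phi(x)\sim c_0x^n$ as $x\to0$ and, for all large $x$,
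\begin{equation}
c_1\,x\,n^{\log^*x}\le-\log\Phi(x)\le c_2\,x\,n^{\log^*x}\ . \label{a6}
\end{equation}
\end{itemize}
\end{theorem}

The small-size laws and the exponential decay in (a) agree with the formal analysis of \cite{BNK16}. For minimal choice, a tail $\exp(-cx^\alpha)$ with $\alpha>1$ is proposed there on heuristic grounds. By \eqref{a6}, the tail is indeed lighter than every exponential, but no exponent $\alpha>1$ describes it.

The proofs rely on the fact that \eqref{a2} preserves the order between tails. Together with conservation of mass, this yields an $L^1$-contraction, as in the lemma of Crandall and Tartar \cite{CrTa80}. The closest precedent is the work of Maillard and Paquette \cite{MaPa16}, who found a weighted $L^1$-contraction for interval \emph{splitting} with choice. For Smoluchowski's equation, $L^1$-distances between tails are used in \cite{FoLa06}, and the strictness of the $L^1$-inequality for sign-changing differences is used in \cite{Laur18} to prove uniqueness of profiles for the kernels $2(xy)^{-\alpha}$. We establish a quantitative and time-dependent form of this strictness for \eqref{a2}, and convert it into a rate by the argument of Hairer and Mattingly \cite{HaMa11} for Harris' theorem.

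Our results do not cover rules which compare the total sizes of two pairs, such as the symmetric variant in \cite{BNK16}, since the ranks of the merging clusters then have no fixed law. Nor do they cover random graph processes, in which clusters are drawn proportionally to their size.

We write $\|\cdot\|_R$ for the norm of $L^1(0,R)$ and $\|\cdot\|$ for that of $L^1(0,\infty)$. The seminorms $\|\cdot\|_R$, $R>0$, make $\cS$ a compact metrizable space by Helly's theorem. For $S\in\cS$ we set
\begin{equation*}
I_S(x):=\int_0^xS(y)\dd y\ ,\qquad M_1(S):=\int_0^\infty S(x)\dd x\ ,\qquad M_2(S):=2\int_0^\infty xS(x)\dd x\ .
\end{equation*}
These are the means of $Q_S\wedge x$, $Q_S$, and $Q_S^2$ over $(0,1)$. In the rest of the paper $\kappa$ satisfies \eqref{a3}, and
\begin{equation*}
A:=\max\kappa\ge1\ ,\qquad\lambda:=2A-1\ge 1\ .
\end{equation*}

\section{Contraction}\label{sec2}

We first specify what is meant by a solution.

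\begin{definition}\label{defb0}
A solution to \eqref{a2} on an interval is a continuous map $\tau\mapsto S(\tau)\in\cS$ such that $S(\tau,x)=S(\sigma,x)+\int_\sigma^\tau\cC(S(\sigma'))(x)\dd\sigma'$ for all $\sigma\le\tau$ in the interval and all $x>0$. It is eternal if the interval is $\mathbb{R}$.
\end{definition}

For $S\in\cS$ and $s\in[0,1]$, let
\begin{equation*}
G(S)(x):=\PP(X+Y>x)\ ,\qquad W(s):=2\int_0^s\int_0^1\kappa(u,v)\dd v\dd u\ .
\end{equation*}
Then $\cC(S)=S-W(S)+G(S)=\lambda(\cP(S)-S)$, where
\begin{equation}
\cP(S):=\frac{2AS-W(S)+G(S)}{\lambda}\ . \label{b1}
\end{equation}
Therefore \eqref{a2} is equivalent to
\begin{equation}
S(\tau)=e^{-\lambda(\tau-\sigma)}S(\sigma)+\lambda\int_\sigma^\tau e^{-\lambda(\tau-\sigma')}\cP(S(\sigma'))\dd\sigma'\ ,\qquad\sigma\le\tau\ . \label{b2}
\end{equation}
Integrating the definition of $\cC$ over $(0,x)$, we also find
\begin{equation}
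\int_0^x\cC(S)\dd y=I_S(x)-\EE[D_x]\ , \label{b3}
\end{equation}
where
\begin{equation}
D_x:=(X\wedge x+Y\wedge x-x)_+=\int_0^x\mathbf{1}_{\{X>x-y\}}\mathbf{1}_{\{Y>y\}}\dd y\ . \label{b4}
\end{equation}

\begin{lemma}\label{lemb1}
The map $\cP$ sends $\cS$ into itself and preserves order. For $S_1,S_2\in\cS$ and $R>0$,
\begin{equation}
\lambda\|\cP(S_1)-\cP(S_2)\|_R\le(\lambda+1)\|S_1-S_2\|_R\ . \label{b5}
\end{equation}
\end{lemma}

\begin{proof}
The function $s\mapsto2As-W(s)$ is continuous and non-decreasing on $[0,1]$, with range $[0,\lambda-1]$. Moreover, $G(S)\in\cS$, and $G$ preserves order because $S\mapsto Q_S$ does. This proves the first two assertions.

If $S_1\ge S_2$, then $\int_0^R(\cC(S_1)-\cC(S_2))\dd x\le\|S_1-S_2\|_R$ by \eqref{b3}, since $D_R$ is non-decreasing in $X$ and $Y$. As $\cP(S_1)\ge\cP(S_2)$, this is \eqref{b5}. The general case follows from
\begin{equation*}
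|\cP(S_1)-\cP(S_2)|\le\cP(S_1\vee S_2)-\cP(S_1\wedge S_2)\ .\qedhere
\end{equation*}
\end{proof}

\begin{proposition}\label{propb2}
Each $S\in\cS$ is the initial value of a unique solution $(\cU_\tau S)_{\tau\ge0}$ to \eqref{a2}. The maps $\cU_\tau$ are one-to-one, preserve order, commute with dilations in $x$, and satisfy
\begin{equation}
\|\cU_\tau S_1-\cU_\tau S_2\|_R\le e^\tau\|S_1-S_2\|_R\ ,\qquad R>0\ . \label{b6}
\end{equation}
\end{proposition}

\begin{proof}
The right-hand side of \eqref{b2} is a convex combination of elements of $\cS$, so the Picard iterates stay in $\cS$. By \eqref{b5} they converge in each $\|\cdot\|_R$, locally uniformly in time. The limit satisfies \eqref{b2} for almost every $x$, and thus for every $x$ by right-continuity. Ordered initial values have ordered iterates. Gronwall's lemma applied to \eqref{b2} and \eqref{b5} gives \eqref{b6} and uniqueness. Since $\cC$ commutes with dilations, so does $\cU_\tau$. Finally, $\cC$ is Lipschitz continuous for each $\|\cdot\|_R$, and Gronwall's lemma applied backwards in time shows that $\cU_\tau$ is one-to-one.
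\end{proof}

The next lemma controls the primitive of a solution and its moments. It involves the rescaled semigroup
\begin{equation*}
(\cV_\tau S)(x):=(\cU_\tau S)(e^\tau x)
\end{equation*}
and the quantity $B(S):=\EE[XY]$. If $S_1\ge S_2$ are integrable, the bound $\kappa\le A$ gives
\begin{equation}
0\le B(S_1)-B(S_2)\le A\left(M_1(S_1)^2-M_1(S_2)^2\right)\ . \label{b7}
\end{equation}

\begin{lemma}\label{lemb3}
\textnormal{(a)} Let $S$ be a solution to \eqref{a2} and $\Lambda_\tau:=e^{-\tau}I_{S(\tau)}$. Then, with $1/0=\infty$,
\begin{equation}
\frac{1}{\Lambda_\sigma(x)}\le\frac{1}{\Lambda_\tau(x)}\le\frac{1}{\Lambda_\sigma(x)}+\frac{Ae^\tau}{x}\ ,\qquad\sigma\le\tau\ ,\quad x>0\ . \label{b8}
\end{equation}
\textnormal{(b)} The maps $\cV_\tau$ are non-expansive for $\|\cdot\|$. If $S\in\cS$ is integrable, then $M_1(\cV_\tau S)=M_1(S)$ and
\begin{equation}
M_2(\cV_\tau S)=e^{-\tau}M_2(S)+2\int_0^\tau e^{\sigma-\tau}B(\cV_\sigma S)\dd\sigma\ . \label{b9}
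\end{equation}
\end{lemma}

\begin{proof}
(a) Since $0\le D_x\le(X\wedge x)(Y\wedge x)/x$, we have $0\le\EE[D_x]\le AI_S(x)^2/x$. By \eqref{b3},
\begin{equation*}
-\frac{Ae^\tau}{x}\Lambda_\tau(x)^2\le\partial_\tau\Lambda_\tau(x)=-e^{-\tau}\EE[D_x]\le0\ ,
\end{equation*}
and \eqref{b8} follows by integration.

(b) Let $R\to\infty$ in \eqref{b6} and $x\to\infty$ in \eqref{b8} to obtain the first two claims. For the solution $S(\tau)=\cU_\tau S$, the function $J(\tau,x):=M_1(S(\tau))-I_{S(\tau)}(x)$ then satisfies $\partial_\tau J=J+\EE[D_x]$. Now $2\int_0^\infty J\dd x=M_2$, and $\int_0^\infty D_x\dd x=XY$ by \eqref{b4}. Tonelli's theorem therefore gives
\begin{equation*}
M_2(\cU_\tau S)=e^\tau M_2(S)+2\int_0^\tau e^{\tau-\sigma}B(\cU_\sigma S)\dd\sigma\ ,
\end{equation*}
which is \eqref{b9} after rescaling.
\end{proof}

\section{Scaling Profiles}\label{sec3}

A profile with finite mass is a steady state of $(\cV_\tau)$. We construct one by the dynamical fixed point method of \cite{EMRR05}.

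\begin{proposition}\label{propc1}
There is $\Phi\in\cS$ with $M_1(\Phi)=1$ and $M_2(\Phi)\le2A$ such that $\cV_\tau\Phi=\Phi$ for all $\tau\ge0$.
\end{proposition}

\begin{proof}
The set $\mathcal{K}:=\{S\in\cS : M_1(S)=1,\ M_2(S)\le2A\}$ contains $\mathbf{1}_{(0,1)}$, and is convex and compact in $L^1(0,\infty)$. By Lemma~\ref{lemb3} and \eqref{b7} with $S_2=0$, each $\cV_\tau$ maps $\mathcal{K}$ continuously into itself. By Schauder's theorem, the fixed points of $\cV_{2^{-k}}$ in $\mathcal{K}$ form a non-empty compact set, and these sets decrease with $k$. An element of their intersection is fixed by $\cV_\tau$ for all dyadic $\tau$, hence for all $\tau$ by continuity in time.
\end{proof}

We fix such a $\Phi$ and put $\Phi^\sigma(x):=\Phi(e^{-\sigma}x)$ for $\sigma\in\mathbb{R}$. By dilation invariance, $\sigma\mapsto\Phi^\sigma$ is an eternal solution. Let also $\theta:=\Phi(0+)\in(0,1]$.

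\begin{lemma}\label{lemc2}
The function $\Phi$ is a locally Lipschitz decreasing bijection from $(0,\infty)$ onto $(0,\theta)$. Its density $\varphi:=-\Phi'$ has a positive lower bound on each compact subset of $(0,\infty)$, and
\begin{equation}
x\varphi(x)=\cC(\Phi)(x)\quad\text{for almost every }x>0\ . \label{c1}
\end{equation}
Furthermore, there is $y_0>0$ such that $\kappa(\theta,\Phi(y_0))>0$.
\end{lemma}

\begin{proof}
Let $P:=\cP(\Phi)$. Taking $\tau=0$ and $\sigma\to-\infty$ in \eqref{b2}, we obtain
\begin{equation}
\Phi(x)=\lambda\int_0^\infty e^{-\lambda\sigma}P(e^\sigma x)\dd\sigma=\lambda x^\lambda\int_x^\infty y^{-\lambda-1}P(y)\dd y\ . \label{c2}
\end{equation}
Hence $\Phi$ is locally Lipschitz and, almost everywhere,
\begin{equation}
x\varphi(x)=\lambda(P(x)-\Phi(x))=\lambda x^\lambda\int_{(x,\infty)}z^{-\lambda}\,(-\mathrm{d}P(z))\ . \label{c3}
\end{equation}
The first equality is \eqref{c1}, and we use the last expression to define $\varphi$ everywhere.

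If $\Phi(x)>0$, then $\lambda P(2x)\ge\PP(U<\Phi(x),V<\Phi(x))>0$ by \eqref{a3}, so that $\Phi>0$ on $(0,2x)$ by \eqref{c2}. Thus $\Phi$ and $P$ are positive on $(0,\infty)$. Both vanish at infinity, since $\Phi$ is integrable and $G(\Phi)(x)\le W(\Phi(x/2))$. The integral in \eqref{c3} is therefore a positive non-increasing function of $x$. This gives the lower bound on $\varphi$ and the bijectivity of $\Phi$.

If $\theta<1$, every $y_0>0$ satisfies the last assertion by \eqref{a3}. Suppose that $\theta=1$ and that there is no such $y_0$. Then $\kappa(1,\cdot)\equiv0$, so that $W'(1)=0$. As $W(1)=2$, we get
\begin{equation*}
x\varphi(x)\le\Phi(x)-W(\Phi(x))+1=\int_{\Phi(x)}^1(W'(s)-1)\dd s<0
\end{equation*}
for small $x$, a contradiction.
\end{proof}

\section{Stability}\label{sec4}

Theorem~\ref{thma1} will follow from an estimate which is uniform with respect to the initial value.

\begin{proposition}\label{propd1}
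There are $C_0,\delta>0$, depending only on $\kappa$, such that
\begin{equation*}
\|\cV_\tau S-\Phi\|\le C_0M_2(S)e^{-\delta\tau}\ ,\qquad\tau\ge0\ ,
\end{equation*}
for all $S\in\cS$ with $M_1(S)=1$.
\end{proposition}

We first show that every one-signed perturbation of $\Phi$ spreads over one and the same interval.

\begin{lemma}\label{lemd2}
Let $R\ge2y_0$. There is $c_R>0$ such that, if $S\in\cS$ satisfies $S\ge\Phi$ or $S\le\Phi$, then
\begin{equation*}
|(\cV_2S-\Phi)(x)|\ge c_R\|S-\Phi\|_R\ ,\qquad 3Re^{-2}\le x\le4Re^{-2}\ .
\end{equation*}
\end{lemma}

\begin{proof}
In this proof, $c$ denotes positive constants which depend only on $\kappa$ and $R$. Set
\begin{equation*}
S(\sigma):=\cU_\sigma S\ ,\qquad\Delta(\sigma):=|S(\sigma)-\Phi^\sigma|\ ,\qquad g(\sigma):=|G(S(\sigma))-G(\Phi^\sigma)|\ .
\end{equation*}
Since $S(\sigma)$ and $\Phi^\sigma$ remain ordered, \eqref{b1} and \eqref{b2} imply that
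\begin{equation}
\Delta(\sigma_2)\ge e^{-2\lambda}\left(\Delta(\sigma_1)+\int_{\sigma_1}^{\sigma_2}g(\sigma)\dd\sigma\right)\ ,\qquad0\le\sigma_1\le\sigma_2\le2\ . \label{d1}
\end{equation}

The probability $\PP(Q_{S(\sigma)}(U)+Q_{\Phi^\sigma}(V)>x)$ lies between $G(S(\sigma))(x)$ and $G(\Phi^\sigma)(x)$. We compare it with the latter, keep only the ranks $V=\Phi^\sigma(x-z)$ with $0<z<x$, and obtain
\begin{equation}
g(\sigma,x)\ge\int_0^x\varphi^\sigma(x-z)\int_{J(\sigma,z)}\kappa(u,\Phi^\sigma(x-z))\dd u\dd z\ . \label{d2}
\end{equation}
Here $\varphi^\sigma:=-\partial_x\Phi^\sigma$, and $J(\sigma,z)$ is the interval with endpoints $\Phi^\sigma(z)$ and $S(\sigma,z)$. Its length is $\Delta(\sigma,z)\le1$. Put
\begin{equation*}
k(\sigma,z,x):=\kappa(\Phi^\sigma(z),\Phi^\sigma(x-z))\ .
\end{equation*}
By uniform continuity of $\kappa$, for each $k_0>0$ there is $\ell\in(0,1]$ such that the inner integral in \eqref{d2} is at least $k_0\min\{\Delta(\sigma,z),\ell\}\ge k_0\ell\,\Delta(\sigma,z)$ wherever $k\ge2k_0$. We use this twice.

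First, $k(\sigma,z,x)\to\kappa(\theta,\Phi(y_0))>0$ as $(\sigma,z,x)\to(0,0,y_0)$. There is thus $\varepsilon\in(0,\min\{1,y_0/2\})$ such that $k\ge c$ for $\sigma,z\in(0,\varepsilon)$ and $x\in[y_0,y_0+\varepsilon]$. By Lemma~\ref{lemc2}, $\varphi^\sigma(x-z)\ge c$ in the same range. For such $\sigma$ and $x$, \eqref{d2} and \eqref{d1} give
\begin{equation*}
g(\sigma,x)\ge c\int_0^\varepsilon\Delta(\sigma,z)\dd z\ge c\int_0^\varepsilon\Delta(0,z)\dd z\ .
\end{equation*}
As $[y_0,y_0+\varepsilon]\subset[\varepsilon,R]$, integrating \eqref{d1} with $(\sigma_1,\sigma_2)=(0,1)$ over $(\varepsilon,R)$ yields
\begin{equation}
\int_\varepsilon^R\Delta(1,z)\dd z\ge c\int_0^R\Delta(0,z)\dd z\ . \label{d3}
\end{equation}

Second, let $\sigma\in[1,2]$, $z\in[\varepsilon,R]$, and $x\in[3R,4R]$. Then $x-z\in[2R,4R]$, so that $0<\Phi^\sigma(x-z)<\Phi^\sigma(z)<1$. By \eqref{a3}, Lemma~\ref{lemc2}, and compactness, $k\ge c$ and $\varphi^\sigma(x-z)\ge c$ in this range. From \eqref{d2} and \eqref{d1} we get $\Delta(2,x)\ge c\int_\varepsilon^R\Delta(1,z)\dd z$ for $x\in[3R,4R]$. Together with \eqref{d3}, this proves the lemma.
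\end{proof}

\begin{proof}[Proof of Proposition~\ref{propd1}]
We may assume that $M_2(S)<\infty$. Let
\begin{equation*}
d:=\|S-\Phi\|\le2\ ,\qquad w:=\int_0^\infty x|S-\Phi|\dd x\ ,
\end{equation*}
and let $d'$ and $w'$ be the same quantities for $\cV_2S$. The functions
\begin{equation*}
f_+:=\cV_2(S\vee\Phi)-\Phi\ ,\qquad f_-:=\Phi-\cV_2(S\wedge\Phi)
\end{equation*}
are non-negative. Each has integral $d/2$, because $M_1(S)=M_1(\Phi)$ and $\cV_2$ conserves $M_1$. Since $-f_-\le\cV_2S-\Phi\le f_+$,
\begin{equation}
|\cV_2S-\Phi|\le f_++f_--f_+\wedge f_-\ . \label{d4}
\end{equation}
In particular $d'\le d$. We apply \eqref{b9} and \eqref{b7} to the ordered pairs $(S\vee\Phi,\Phi)$ and $(\Phi,S\wedge\Phi)$. For both, the right-hand side of \eqref{b7} is at most $3Ad/2$. Adding the two estimates, we find
\begin{equation}
w'\le\int_0^\infty x(f_++f_-)\dd x\le e^{-2}w+3Ad\ . \label{d5}
\end{equation}

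Suppose first that $w\le12Ad$, and take $R:=\max\{48A,2y_0\}$. Then $\int_R^\infty|S-\Phi|\dd x\le d/4$, so the positive and negative parts of $S-\Phi$ both have integral at least $d/4$ over $(0,R)$. By Lemma~\ref{lemd2}, $f_+\wedge f_-\ge c_Rd/4$ on an interval of length $Re^{-2}$. Then \eqref{d4} gives $d'\le(1-\eta)d$, where $\eta\in(0,1)$ depends only on $\kappa$. With $\beta:=\eta/(6A)$, it follows from \eqref{d5} that
\begin{equation*}
d'+\beta w'\le(1-\eta/2)d+e^{-2}\beta w\ .
\end{equation*}

Suppose next that $w>12Ad$, that is, $\beta w>2\eta d$. Then $w'\le w/2$ by \eqref{d5}, and
\begin{equation*}
d'+\beta w'\le d+\frac{\beta w}{2}\le(1-\eta/2)d+\frac34\beta w\ .
\end{equation*}

In both cases, $d'+\beta w'\le(1-\eta/4)(d+\beta w)$. We iterate this inequality and use the non-expansiveness of $\cV_\tau$ between even times. Since $M_2(S)\ge M_1(S)^2=1$ and $M_2(\Phi)\le 2A$, the initial value $d+\beta w$ is at most a constant multiple of $M_2(S)$, and the proof is complete.
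\end{proof}

\begin{proof}[Proof of Theorem~\ref{thma1}]
Existence is Proposition~\ref{propc1}. By a dilation we may take $\mu=1$, and the rate is then given by Proposition~\ref{propd1}. For a general $S(0)$ and $\varepsilon>0$, a truncation followed by a dilation provides $\tilde S\in\cS$ with bounded support, $M_1(\tilde S)=1$, and $\|S(0)-\tilde S\|\le\varepsilon$. Then
\begin{equation*}
\|\cV_\tau S(0)-\Phi\|\le\varepsilon+\|\cV_\tau\tilde S-\Phi\|\ ,
\end{equation*}
and \eqref{a5} follows. Applying \eqref{a5} to any other steady state with unit mean gives uniqueness.
\end{proof}

The uniformity in Proposition~\ref{propd1} allows us to treat the finite system as well.

\begin{corollary}\label{cord3}
Consider a comparison rule. Start from $N_0$ clusters of size one, and repeatedly apply the rule to $r$ distinct clusters drawn uniformly, until $k\ge r$ clusters remain. Let $Z_k(x)$ be the fraction of these which are larger than $N_0x/k$. Then $\EE\|Z_k-\Phi\|\to0$ as $k\to\infty$ and $N_0/k\to\infty$.
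\end{corollary}

\begin{proof}
Fix $R,T>0$ and let $K:=\lfloor ke^T\rfloor$, so that eventually $K\le N_0$. For $k\le l\le K$, let $Z_l(x)$ be the fraction of clusters larger than $N_0x/k$ when $l$ clusters remain. Drawing with and without replacement differ by $O(1/l)$ in total variation. Hence, uniformly in $x$,
\begin{equation*}
Z_{l-1}=Z_l+\frac{\cC(Z_l)+\xi_l+O(1/l)}{l-1}\ ,
\end{equation*}
where, for each $x$, the $\xi_l(x)$ are martingale differences bounded by $2$. The partial sums of $\xi_l/(l-1)$ have expected $\|\cdot\|_R$-norm $O(k^{-1/2})$. The step sizes $1/(l-1)$ add up to $T_k+O(1/k)$, with $T_k:=\log(K/k)$. As $\cC$ is bounded and Lipschitz continuous for $\|\cdot\|_R$, the discrete Gronwall lemma gives
\begin{equation*}
\EE\|Z_k-\cU_{T_k}Z_K\|_R\longrightarrow0\ .
\end{equation*}

Now $\cU_{T_k}Z_K=\cV_{T_k}\hat Z$, where $\hat Z:=Z_K(k\,\cdot/K)$ has $M_1(\hat Z)=1$. When $l$ clusters remain, a given pair merges with probability at most $r^2/(l(l-1))$. The expected increase of the sum of the squared sizes is thus at most $r^2N_0^2/(l(l-1))$, and summing over $l>K$ gives $\EE M_2(\hat Z)\le1+r^2$. By Proposition~\ref{propd1},
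\begin{equation*}
\limsup\EE\|Z_k-\Phi\|_R\le C_0(1+r^2)e^{-\delta T}\ .
\end{equation*}
Finally, $\|Z_k-\Phi\|\le2\|Z_k-\Phi\|_R+2\int_R^\infty\Phi\dd x$, since both functions have integral one. We let $T\to\infty$ and then $R\to\infty$.
\end{proof}

\section{Domains of Attraction}\label{sec5}

Let $\cL$ be the set of non-negative concave functions $\Lambda$ on $(0,\infty)$ such that $\Lambda(x)=o(x)$ as $x\to\infty$. Such a function is non-decreasing. It encodes a subordinator, whose drift is $\Lambda(0+)$ and whose L\'evy measure has tail $\Lambda'$.

By \eqref{b8}, every eternal solution $S$ has a limit
\begin{equation*}
\Lambda_{-\infty}(x):=\lim_{\tau\to-\infty}e^{-\tau}I_{S(\tau)}(x)\in[0,\infty]\ ,
\end{equation*}
and \eqref{b8} remains valid for $\sigma=-\infty$. This limit classifies eternal solutions.

\begin{proposition}\label{prope1}
\textnormal{(a)} For each $\Lambda\in\cL$ there is a unique eternal solution $S^\Lambda$ with $\Lambda_{-\infty}=\Lambda$. These are exactly the eternal solutions with $S(0,\infty)=0$.

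\textnormal{(b)} Let $S_j\in\cS$ and $\tau_j\to\infty$. Then $\cU_{\tau_j}S_j$ converges in $\cS$ to a limit vanishing at infinity if and only if $e^{\tau_j}I_{S_j}$ converges pointwise to some $\Lambda\in\cL$. In that case the limit is $S^\Lambda(0)$.
\end{proposition}

\begin{proof}
\emph{Step 1: The range of $\Lambda_{-\infty}$.} For an eternal solution, \eqref{b8} gives
\begin{equation}
\frac{x}{\Lambda_{-\infty}(x)}\le\frac{x}{I_{S(0)}(x)}\le\frac{x}{\Lambda_{-\infty}(x)}+A\ . \label{e1}
\end{equation}
Hence $S(0,\infty)=0$ if and only if $\Lambda_{-\infty}(x)=o(x)$ at infinity. In that case $\Lambda_{-\infty}$, being a limit of non-decreasing concave functions, is finite everywhere and belongs to $\cL$.

\smallskip
\emph{Step 2: A lower bound.} Let $S$ be eternal with $\Lambda_{-\infty}=\Lambda\in\cL$, and suppose that $a:=\Lambda(0+)>0$. We claim that
\begin{equation}
S(\tau,x)\ge\Phi\left(\frac{x}{ae^\tau}\right)\ ,\qquad\tau\in\mathbb{R}\ ,\quad x>0\ . \label{e2}
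\end{equation}
For $\sigma<\min\{\tau,0\}$, put $\varepsilon_\sigma:=|\sigma|e^\sigma$ and $a_\sigma:=\Lambda_\sigma(\varepsilon_\sigma)$. By \eqref{b8},
\begin{equation*}
0\le\frac{1}{a_\sigma}-\frac{1}{\Lambda(\varepsilon_\sigma)}\le\frac{A}{|\sigma|}\ ,
\end{equation*}
so that $a_\sigma\to a$ as $\sigma\to-\infty$. The function
\begin{equation*}
T_\sigma(x):=S(\sigma,a_\sigma e^\sigma x)\,\mathbf{1}_{(0,|\sigma|/a_\sigma)}(x)
\end{equation*}
belongs to $\cS$, with $M_1(T_\sigma)=1$ and $M_2(T_\sigma)\le2|\sigma|/a_\sigma$. Order preservation and dilation invariance give $S(\tau,a_\sigma e^\tau\,\cdot)\ge\cV_{\tau-\sigma}T_\sigma$. By Proposition~\ref{propd1}, the right-hand side converges to $\Phi$ in $L^1(0,\infty)$ as $\sigma\to-\infty$. This proves \eqref{e2} for almost every $x$, and thus for every $x$ by right-continuity.

\smallskip
\emph{Step 3: Uniqueness.} Let $S$ and $\tilde S$ be eternal solutions with the same $\Lambda\in\cL$, and let $0<\varepsilon<R$. On $(0,\varepsilon)$, we bound $|S(\sigma)-\tilde S(\sigma)|$ by $S(\sigma)+\tilde S(\sigma)$ minus twice the common lower bound \eqref{e2}, which we take to be zero if $a=0$. Since $M_1(\Phi)=1$, we obtain
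\begin{equation*}
\limsup_{\sigma\to-\infty}e^{-\sigma}\|S(\sigma)-\tilde S(\sigma)\|_\varepsilon\le2(\Lambda(\varepsilon)-a)\ .
\end{equation*}
The functions $e^{-\sigma}S(\sigma)$ and $e^{-\sigma}\tilde S(\sigma)$ are right derivatives of concave functions which increase to $\Lambda$ as $\sigma\to-\infty$. They therefore converge to $\Lambda'$ almost everywhere. On $(\varepsilon,R)$ they are bounded by $\Lambda(\varepsilon)/\varepsilon$, so their difference tends to zero in $L^1(\varepsilon,R)$. By \eqref{b6},
\begin{equation*}
\|S(\tau)-\tilde S(\tau)\|_R\le e^\tau\limsup_{\sigma\to-\infty}e^{-\sigma}\|S(\sigma)-\tilde S(\sigma)\|_R\le2e^\tau(\Lambda(\varepsilon)-a)\ .
\end{equation*}
Letting $\varepsilon\to0$ gives $S=\tilde S$.

\smallskip
\emph{Step 4: Sequences of solutions.} Let $S_j\in\cS$ and $\tau_j\to\infty$. By compactness of $\cS$ and a diagonal argument, any subsequence has a further subsequence along which $\cU_{\tau_j-i}S_j$ converges for every integer $i\ge0$. By \eqref{b6}, $\cU_{\tau_j+\tau}S_j$ then converges for every $\tau\in\mathbb{R}$, and the limits form an eternal solution $S$. We apply \eqref{b8} between the times $-\tau_j$ and $\tau$, and let first $j\to\infty$ and then $\tau\to-\infty$. This shows that, along the subsequence,
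\begin{equation}
e^{\tau_j}I_{S_j}(x)\longrightarrow\Lambda_{-\infty}(x)\ ,\qquad x>0\ . \label{e3}
\end{equation}

Given $\Lambda\in\cL$, take for $S_j$ the right derivative of $x\mapsto\min\{x,e^{-\tau_j}\Lambda(x)\}$. Then $S_j\in\cS$ and $e^{\tau_j}I_{S_j}\to\Lambda$, so \eqref{e3} proves the existence of $S^\Lambda$. This completes the proof of (a).

If $e^{\tau_j}I_{S_j}\to\Lambda\in\cL$, then \eqref{e3} and Step~3 identify every subsequential limit $S$ with $S^\Lambda$. Hence $\cU_{\tau_j}S_j\to S^\Lambda(0)$. Conversely, suppose that $\cU_{\tau_j}S_j\to S_\infty$ with $S_\infty(\infty)=0$. Every subsequential limit $S$ satisfies $S(0)=S_\infty$. Since the maps $\cU_\tau$ are one-to-one, all these limits coincide. Thus \eqref{e3} holds along the whole sequence, and $\Lambda_{-\infty}\in\cL$ by Step~1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thma2}]
Let $\Lambda(x):=x^{1-\rho}$ and $\Phi_\rho:=S^\Lambda(0)$. For $h\in\mathbb{R}$, the eternal solution $(\tau,x)\mapsto S^\Lambda(\tau+h,e^{h/\rho}x)$ has
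\begin{equation*}
\Lambda_{-\infty}(x)=e^{h-h/\rho}\Lambda(e^{h/\rho}x)=\Lambda(x)\ ,
\end{equation*}
so it equals $S^\Lambda$. Therefore $S^\Lambda(h,x)=\Phi_\rho(e^{-h/\rho}x)$. The behaviour of $\int_0^x\Phi_\rho\dd y$ follows from \eqref{e1}, and $\Phi_1=\Phi$ by Theorem~\ref{thma1}.

For any positive function $s$, we have $S(\tau,s(\tau)\,\cdot)=\cU_\tau[S(0,s(\tau)\,\cdot)]$. The quantity appearing in Proposition~\ref{prope1}(b) is therefore $e^\tau I_0(s(\tau)x)/s(\tau)$. Note that $H(y):=I_0(y)/y$ is positive, continuous, and non-increasing.

(a) Here $H(\infty)=0$, so $s(\tau)$ exists for large $\tau$ and tends to infinity. Then
\begin{equation*}
\frac{e^\tau I_0(s(\tau)x)}{s(\tau)}=\frac{I_0(s(\tau)x)}{I_0(s(\tau))}\longrightarrow x^{1-\rho}\ ,
\end{equation*}
and Proposition~\ref{prope1}(b) applies along every sequence of times.

(b) Take $\tau_j=\log j$ and $s_j=s(\tau_j)$. By Proposition~\ref{prope1}(b), $jH(s_jx)\to\Lambda(x)/x$ for some $\Lambda\in\cL$ with $S^\Lambda(0)=S_\infty$. Since $S_\infty\not\equiv0$, the function $\Lambda$ is positive by \eqref{e1}. Also $s_j\to\infty$, because $H(s_j)\to0$.

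We now use \cite[Section~VIII.8, Lemma~3]{Fell71}: if $H$ is monotone, $s_j\to\infty$, $\nu_{j+1}/\nu_j\to1$, and $\nu_jH(s_jx)$ has a positive finite limit for every $x>0$, then this limit has the form $Cx^{-\rho}$ and $H$ is regularly varying with index $-\rho$. Thus $\Lambda(x)=Cx^{1-\rho}$, and $\Lambda\in\cL$ forces $\rho\in(0,1]$. By dilation invariance and uniqueness, $S_\infty=\Phi_\rho(\cdot/c)$ with $c=C^{1/\rho}$.
\end{proof}

\section{Small and Large Sizes}\label{sec6}

In this section $\kappa$ is given by \eqref{a4}. Since $\cC$ and $D_x$ are symmetric in $X$ and $Y$, we may take $X$ and $Y$ independent, with tails $\Phi$ and $\psi(\Phi)$. Then \eqref{c1} becomes
\begin{equation}
x\varphi(x)=\PP(Y\le x)-\PP(X+Y\le x)\ . \label{f1}
\end{equation}
Moreover, the derivative of $I_{\Phi^\sigma}(x)=e^\sigma I_\Phi(e^{-\sigma}x)$ at $\sigma=0$ is $I_\Phi(x)-x\Phi(x)$. Hence \eqref{b3} and \eqref{b4} give
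\begin{equation}
x\Phi(x)=\int_0^x\Phi(x-y)\,\psi(\Phi(y))\dd y\ ,\qquad x>0\ . \label{f2}
\end{equation}

Let $m(q):=\int_0^\infty e^{qx}\Phi(x)\dd x$ for $q\in\mathbb{C}$, and let $b$ be the supremum of the real $q$ for which $m(q)$ is finite.

\begin{lemma}\label{lemf1}
We have $b\ge1/n$, and $b\le1$ for maximal choice. In addition,
\begin{align}
m'(q)&=m(q)\int_0^\infty e^{qx}\psi(\Phi(x))\dd x\ ,&&\operatorname{Re}q<b\ , \label{f3}\\
e^{qx}\Phi(x)&\le\EE[e^{qX}]=1+qm(q)\ ,&&0\le q<b\ ,\quad x>0\ . \label{f4}
\end{align}
\end{lemma}

\begin{proof}
Let $\mu_k:=\int_0^\infty x^k\Phi\dd x/k!$, so that $\mu_0=1$. We multiply \eqref{f2} by $x^{k-1}$, integrate, and use $\psi(s)\le ns$ to get
\begin{equation*}
k\mu_k\le n\sum_{i=0}^{k-1}\mu_i\mu_{k-1-i}\ .
\end{equation*}
By induction $\mu_k\le n^k$. For maximal choice, $\psi(s)\ge s$, and the same computation gives $\mu_k\ge1$. The bounds on $b$ follow, since $m(q)=\sum_k\mu_kq^k$ for $q\ge0$. Finally, \eqref{f3} is the transform of \eqref{f2}, and \eqref{f4} is Markov's inequality.
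\end{proof}

We shall use two classical theorems. By Landau's theorem \cite[Chapter~II]{Widd41}, if $b<\infty$ then $m$ has no holomorphic extension to a neighbourhood of $b$. The Wiener--Ikehara theorem \cite[Chapter~III]{Kore04} concerns a non-decreasing function $\Theta$ on $[0,\infty)$ whose transform $\hat\Theta(z):=\int_0^\infty e^{-zx}\dd\Theta(x)$ converges for $\operatorname{Re}z>1$. It states that, if $\hat\Theta(z)-c/(z-1)$ extends continuously to $\operatorname{Re}z\ge1$, then $e^{-x}\Theta(x)\to c$ as $x\to\infty$.

\begin{proof}[Proof of Theorem~\ref{thma3}]
\emph{Step 1: Small sizes.} Put $F:=1-\Phi$ and $F_Y:=1-\psi(\Phi)$. As $0\le\PP(X+Y\le x)\le F(x)F_Y(x)$, \eqref{f1} gives
\begin{equation*}
(1-F)F_Y\le xF'\le F_Y\ .
\end{equation*}
If $\theta<1$, the left-hand side has a positive limit at zero, which contradicts the integrability of $F'$. Thus $F(0+)=0$.

For maximal choice, $F_Y=F^n$, so that $x(F^{1-n})'\to-(n-1)$ as $x\to0$. Integrating, we find $F^{1-n}\sim(n-1)\log(1/x)$.

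For minimal choice, $F_Y=nF+O(F^2)$, so that $x(\log F)'=n+O(F)$. This first gives $F(x)=O(x)$. It then shows that $(\log(x^{-n}F))'$ is bounded near zero, whence $F(x)\sim c_0x^n$ with $c_0>0$.

\smallskip
\emph{Step 2: Large sizes for maximal choice.} Since $0\le ns-\psi(s)\le n^2s^2$, it follows from \eqref{f4} that
\begin{equation*}
\gamma(q):=\int_0^\infty e^{qx}\left[n\Phi(x)-\psi(\Phi(x))\right]\dd x
\end{equation*}
is holomorphic for $\operatorname{Re}q<2b$. So is the solution $\zeta$ to the linear equation
\begin{equation*}
\zeta'=\gamma\zeta-n\ ,\qquad\zeta(0)=1\ .
\end{equation*}
By \eqref{f3}, $m'=m(nm-\gamma)$, so $1/m$ solves the same equation near zero. Hence $m=1/\zeta$ extends meromorphically to $\operatorname{Re}q<2b$. As $\zeta'=-n$ at each zero of $\zeta$, all poles of $m$ are simple, with residue $-1/n$. By Landau's theorem, $b$ is one of them.

Let $b+i\omega$ be a pole, with $\omega\in\mathbb{R}$. We take $q=b-\varepsilon+i\omega$ in the inequality
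\begin{equation*}
|1+qm(q)|=\left|\EE[e^{qX}]\right|\le1+(b-\varepsilon)m(b-\varepsilon)\ ,
\end{equation*}
multiply by $n\varepsilon$, and let $\varepsilon\to0$. We get $|b+i\omega|\le b$, that is, $\omega=0$.

The Wiener--Ikehara theorem thus applies to $\Theta(x):=\int_0^xe^{(b+1)y}\Phi(y)\dd y$, whose transform is $m(b+1-z)$. It gives $\Theta(x)\sim e^x/n$. Since $\Phi$ is non-increasing, for $0<h<x$,
\begin{equation*}
\frac{\Theta(x+h)-\Theta(x)}{he^{(b+1)h}}\le e^{(b+1)x}\Phi(x)\le\frac{\Theta(x)-\Theta(x-h)}{he^{-(b+1)h}}\ .
\end{equation*}
We multiply by $e^{-x}$, and let $x\to\infty$ and then $h\to0$, to conclude that $e^{bx}\Phi(x)\to1/n$.

\smallskip
\emph{Step 3: The lower bound in \eqref{a6}.} For minimal choice, the function
\begin{equation*}
m_n(q):=\int_0^\infty e^{qx}\Phi(x)^n\dd x
\end{equation*}
is holomorphic for $\operatorname{Re}q<nb$ by \eqref{f4}. By \eqref{f3}, $m=e^L$ with $L(q):=\int_0^qm_n$. Since $n\ge2$, Landau's theorem forces $b=\infty$.

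For $q\ge0$, the function $m_n$ is increasing and $m(q)\ge1$. Using \eqref{f4} once more, we get
\begin{equation*}
L(nq)\le nq\,m_n(nq)\le nq\,(1+qm(q))^{n-1}m(q)\le nq(1+q)^{n-1}e^{nL(q)}\ .
\end{equation*}
As $q\le L(q)/m_n(0)$, there is $C>0$ such that $L(nq)\le e^{CL(q)}$ for all $q\ge0$. Choose $K>0$ such that $2Ce^{z/2}+z\le e^z$ for $z\ge K$. Then $z_k:=2CL(n^k)+K$ satisfies $z_{k+1}\le e^{z_k}$, so that $\log^*z_k\le k+\log^*z_0$. We may assume that $C\ge1$. It follows that
\begin{equation*}
L(n^k)\le z_k\le x\quad\text{ for }\quad k:=\log^*x-\log^*z_0-1\ ,
\end{equation*}
provided $x$ is so large that $k\ge0$. With $q=n^k$, \eqref{f4} gives $\Phi(x)\le2qe^{x-qx}$. Hence $-\log\Phi(x)\ge qx/2$ for large $x$, which is the lower bound in \eqref{a6}.

\smallskip
\emph{Step 4: The upper bound in \eqref{a6}.} Let $h:=-\log\Phi$ and $2\le y\le x$. Restricting the integral in \eqref{f2} to $(y-1,y)$ gives $x\Phi(x)\ge\Phi(x-y+1)\Phi(y)^n$, that is,
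\begin{equation*}
h(x)\le h(x-y+1)+nh(y)+\log x\ .
\end{equation*}
We repeat this, with $y$ fixed, until the argument of the first term falls below $y$. This takes at most $x/(y-1)$ steps, so that
\begin{equation*}
h(x)\le h(y)+\frac{x}{y-1}\left(nh(y)+\log x\right)\ .
\end{equation*}
Fix $x_*\ge256$ such that $(\log x)^2\le\sqrt x$ for $x\ge x_*$, and put $\chi(x):=1+h(x)/x$. The choice $y=(\log x)^2$ yields, for some $C>0$,
\begin{equation}
\chi(x)\le n\left(1+\frac{C}{\log x}\right)\chi\left((\log x)^2\right)\ ,\qquad x\ge x_*\ . \label{f5}
\end{equation}

Given $x\ge x_*$, define $x_0:=x$ and $x_{i+1}:=(\log x_i)^2$, and let $p$ be the first index with $x_p<x_*$. For $i<p$ we have $\log x_{i+1}\le(\log x_i)/2$, so that $\sum_{i<p}1/\log x_i\le2/\log x_*$. Since $\chi$ is bounded on $[1,x_*]$, iterating \eqref{f5} gives $\chi(x)\le c_2n^p$, with $c_2$ independent of $x$.

It remains to bound $p$. For $i<p$, the numbers $\xi_i:=\sqrt{x_i}/4$ satisfy $\xi_i\ge4$ and
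\begin{equation*}
\xi_{i+1}=\tfrac12\log(4\xi_i)\le\log\xi_i\ .
\end{equation*}
As $\xi_0\le x$, the $(p-1)$-fold logarithm of $x$ is at least $\xi_{p-1}>1$. Hence $p\le\log^*x$, and the upper bound in \eqref{a6} follows.
\end{proof}

\end{document}
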